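\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\al}{\widetilde\alpha}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Singularities of semistable quadric intersections and cubics]{The singularities of semistable intersections of quadrics and of semistable cubics}
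\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how singular a GIT semistable variety defined by equations of low degree can be. We prove that a semistable system of $k\ge2$ quadrics in $n\ge 4k-2$ variables always defines a complete intersection with canonical singularities, and that the coefficient $4$ cannot be lowered. For $n\ge4k$ we obtain a sharp lower bound for the minimal exponent. We then show that a semistable cubic in $n$ variables has minimal exponent at least $20n/117$. This improves Park's bound $n/9$; no coefficient larger than $5/27=20/108$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

Geometric Invariant Theory provides a projective compactification of the space of complete intersections of $k$ hypersurfaces of a given degree, but it says little about the varieties that are added at the boundary. Spotti and Sun~\cite[Question~5.8]{SS} asked whether semistable cubic hypersurfaces have canonical singularities. This is necessary for the GIT quotient to be a moduli space of K\"ahler--Einstein Fano varieties. Park~\cite{Park} answered the question by showing that the \emph{minimal exponent} of a semistable cubic in $n\ge4$ variables is at least $\max\{4/3,n/9\}$; definitions are recalled in Section~\ref{sec_prelim}. Nothing of the kind holds in degree $4$ or more, where semistable hypersurfaces can be reducible.

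In degree $2$ the corresponding question concerns systems of several equations: does a semistable system of quadrics define a complete intersection with canonical singularities? Pencils are well understood~\cite{SS}, and nets in few variables have been treated by explicit classification~\cite{FS,HPZ}. We know of no result in the literature for an arbitrary number of quadrics. In this note we determine, up to lower order terms, how many variables are needed for a positive answer. The same method then improves the bound for cubics.

Let $V$ be a complex vector space of dimension $n$. A \emph{system of $k$ quadrics} is a $k$-dimensional subspace $W\le S^2V^*$. It is \emph{semistable} if its Pl\"ucker point is semistable for the action of $\SL(V)$.

\begin{theorem}\label{thm_quadrics}
Let $W$ be a semistable system of $k\ge2$ quadrics in $n\ge 4k-2$ variables. Then its base scheme $X\subset\P^{n-1}$ is a normal complete intersection of codimension $k$ with rational, hence canonical, singularities, and
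\begin{equation}\label{eq_main}
\al(X)\ \ge\ \beta(n,k):=\min\Big\{k-1+\frac n{2k},\ \frac{n(k+1)}{4k}\Big\}.
\end{equation}
In particular, $\al(X)\ge k-1+\frac n{2k}$ if $n\ge4k$.
\end{theorem}

The last estimate is attained whenever $k$ divides $n$, see Example~\ref{ex_sharp}. The coefficient $4$ is optimal as well. For infinitely many $k$, Example~\ref{ex_frames} gives a semistable system in more than $4k-4\sqrt{2k}$ variables whose base scheme is not even a complete intersection. Thus the Fano condition $n>2k$ is not enough.

Let us outline the proof. The singularities of $X$ are governed by its jet schemes, which are again intersections of quadrics. By Gauss sums, their dimension is bounded in terms of the loci where the rank of these quadrics drops. Such a locus can only be large if many quadrics vanish on the kernel of one of its members. Iterating this observation, we obtain a subspace of $V$ on which a large part of $W$ vanishes (Proposition~\ref{prop_rank}), and semistability restricts such subspaces. The closest earlier argument we know is due to Heath-Brown~\cite{HB}. He combined Gauss sums with a count of the forms of low rank in a minimized system to find $p$-adic zeros of $k$ quadratic forms in more than $4k$ variables, when the residue field is large.

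Our second result concerns cubics.

\begin{theorem}\label{thm_cubics}
Let $X\subset\P^{n-1}$ be a semistable cubic hypersurface. Then
\[
\al(X)\ge\frac{20}{117}\,n .
\]
\end{theorem}

Theorem~\ref{thm_cubics} follows from Proposition~\ref{prop_cubic}, in which a cubic is degenerated first to a system of quadrics and then to a trilinear form. The secant cubics of the four Severi varieties are semistable and have minimal exponent $(n+3)/6$. One might therefore expect the best coefficient to be $1/6$, and Theorem~\ref{thm_cubics} shows that it is larger.

For cubics we do not determine the optimal coefficient. By Example~\ref{ex_cartan} it lies between $20/117\approx0.171$ and $5/27\approx0.185$. We leave open whether $\al(X)\ge5n/27$ for every semistable cubic.

\section{Preliminaries}\label{sec_prelim}

We work over $\C$. Let $f\ne0$ be a regular function on a smooth variety, vanishing at $x$. The \emph{minimal exponent} $\al_x(f)$ is the negative of the largest root of $b_{f,x}(s)/(s+1)$, where $b_{f,x}$ is the local Bernstein--Sato polynomial. It is $+\infty$ if $\{f=0\}$ is smooth at $x$. It is not affected by adding dummy variables or by multiplying $f$ by a unit, and it equals $\rho/2$ at the origin for a quadratic form of rank $\rho$.

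We write $\lct(I)$ for the log canonical threshold of an ideal $I$. It is at most the codimension of the zero locus of $I$. By convention, the zero function has $\al_0=0$ and the zero ideal has $\lct=0$. We will use the following known facts.

\begin{itemize}
\item[(M1)] \emph{Semicontinuity} \cite[Theorem~E]{MP}. The number $\al_x(f)$ is lower semicontinuous in algebraic families of pairs $(f,x)$. In particular, assign integer weights to the variables, suppose that all monomials of a polynomial $f$ have weight at least $d>0$, and let $f_d$ be its part of weight $d$. Rescaling the variables degenerates $f$ to $f_d$, so $\al_0(f)\ge\al_0(f_d)$.

\item[(M2)] \emph{Thom--Sebastiani formula} \cite[Theorem~0.8]{Saito}. If $f$ and $g$ vanish at the origin and involve disjoint sets of variables, then $\al_0(f+g)=\al_0(f)+\al_0(g)$.

\item[(M3)] \emph{Cones} \cite[Theorem~6.1]{Park}. If $f\neq0$ is a form of degree $d\ge2$ in $n$ variables, defining $X\subset\P^{n-1}$, then $\al_0(f)=\min\{n/d,\al(X)\}$. Here $\al(X)$ is the minimum of $\al_x(f)$ over the zeros $x\ne0$ of $f$.

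\item[(M4)] \emph{Ideals} \cite{M22}. If $q_1,\dots,q_k$ are quadratic forms and $z_1,\dots,z_k$ are new variables, then $\al_0(\sum_i z_iq_i)=\lct(q_1,\dots,q_k)$.

\item[(M5)] \emph{Complete intersections} \cite{CDMO}. Let $Z=\{f_1=\dots=f_k=0\}$ have pure codimension $k$ in a smooth variety. Its minimal exponent $\al(Z)$ is the minimum of the minimal exponents of $\sum_iz_if_i(x)$ at its zeros $(z,x)$ with $z\ne0$. Moreover, $Z$ has rational singularities if and only if $\al(Z)>k$.
\end{itemize}

Let $R_m:=\C[t]/(t^m)$, and write $V_m:=V\otimes R_m$ for a vector space $V$. If $I$ is a proper ideal of polynomials on $V$, Musta\c t\u a's formula~\cite{M02} states that
\begin{equation}\label{eq_jets}
\lct(I)=\min_{m\ge1}\ \frac1m\codim_{V_m}\{x\in V_m\mid f(x)=0\text{ in }R_m\text{ for all }f\in I\},
\end{equation}
and that the minimum is attained.

We will use semistability through the Hilbert--Mumford criterion~\cite{MFK}, in the following form. Let $f_1,\dots,f_k$ be a basis of a semistable system of forms of degree $d$. Choose linear coordinates on $V$ with rational weights $w_1,\dots,w_n$. If all monomials of $f_j$ have weight at least $d_j$, then
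\begin{equation}\label{eq_HM}
d_1+\dots+d_k\le\frac{dk}{n}\,(w_1+\dots+w_n).
\end{equation}
In the examples we will use a consequence of Kempf's theorem~\cite{Kempf}: a system is semistable if its stabilizer in $\GL(V)$ acts irreducibly on $V$.

\section{The singularities of semistable intersections of quadrics}

\subsection{Two lemmas on rank loci}
The first lemma is the classical description of the tangent cones of determinantal varieties. Its case $\rho=r$ is used, in dimension counts similar to ours, in \cite[proof of Proposition~3.4]{BNV} for skew-symmetric matrices and in~\cite{CM} for general ones.

\begin{lemma}\label{lem_cone}
Let $M(a)$, $a\in A$, be a linear family of bilinear forms, and let $\Sigma\subset A$ be an irreducible subvariety on which $\rank M\le r$. Let $a\in\Sigma$, and suppose that $M(a)$ has rank $\rho$, left kernel $K$ and right kernel $K'$. Then, for every $a'$ in the tangent cone of $\Sigma$ at $a$, the restriction of $M(a')$ to $K\times K'$ has rank at most $r-\rho$.
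\end{lemma}

\begin{proof}
Choose bases in which
\begin{equation}\label{eq_blocks}
M=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},\qquad
M(a)=\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix}.
\end{equation}
Near $a$, the Schur complement $S:=M_{22}-M_{21}M_{11}^{-1}M_{12}$ has rank equal to $\rank M-\rho$. Write $a'=\lim_j(a_j-a)/s_j$ with $a_j\in\Sigma$ and $s_j\to0$. Then $M_{22}(a')=\lim_jS(a_j)/s_j$ is a limit of matrices of rank at most $r-\rho$.
\end{proof}

The second lemma is a standard application of Gauss sums.

\begin{lemma}\label{lem_gauss}
Let $Q_\lambda$, $\lambda\in A$, be a linear family of quadratic forms on $E$, with common zero locus $J$. Set $A_r:=\{\lambda\in A\mid\rank Q_\lambda\le r\}$. Then
\[
\codim_EJ\ \ge\ \theta:=\min_{r\ge0}\Big(\codim_AA_r+\frac r2\Big).
\]
\end{lemma}

\begin{proof}
The family is defined over a finitely generated subring of $\C$. Reducing modulo a suitable maximal ideal, we may assume that it is defined over a finite field of odd characteristic, with the dimensions of $J$ and of the $A_r$ unchanged. Let $\F$ be a finite extension of this field, with $N$ elements, and let $\psi$ be a non-trivial additive character of $\F$. The average of $\psi(Q_\lambda(x))$ over $x\in E(\F)$ has absolute value $N^{-\rank(Q_\lambda)/2}$. Hence
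\[
\frac{\#J(\F)}{N^{\dim E}}
=\frac1{N^{\dim A+\dim E}}\sum_{\lambda,x}\psi(Q_\lambda(x))
\le\sum_{r=0}^{\dim E}\frac{\#A_r(\F)}{N^{\dim A}}\,N^{-r/2}
=O(N^{-\theta}).
\]
By the Lang--Weil estimate~\cite{LW}, we have $\#J(\F)\ge\frac12N^{\dim J}$ for infinitely many extensions $\F$. The statement follows.
\end{proof}

\subsection{Estimate of the log canonical threshold}
In this subsection $W\le S^2V^*$ is an arbitrary system of $k\ge0$ quadrics, and $I_W$ is the ideal it generates. For $K\le V$ we denote by $W|_K\le S^2K^*$ the space of restrictions to $K$, and we set
\[
\delta_W(K):=\dim W|_K+\tfrac12\codim_VK .
\]

\begin{definition}
A subspace $K\le V$ is \emph{admissible} if $K=V$, or if $K\le\ker q$ for some $q\in W\setminus\{0\}$. We denote by $\delta(W)$ the minimum of $\delta_W(K)$ over all admissible $K$.
\end{definition}

Taking $K=V$ shows that $\delta(W)\le k$. Now let $q\in W\setminus\{0\}$ have rank $\rho$ and kernel $K$, and let $K'\le K$ be a subspace realizing $\delta(W|_K)$. Then $K'$ is admissible for $W$, so
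\begin{equation}\label{eq_step}
\frac\rho2+\delta(W|_K)=\delta_W(K')\ge\delta(W).
\end{equation}

An element $\lambda=\lambda(t)\in W_m$ is an $R_m$-valued quadratic form on $V_m$. We denote by $Q_\lambda(x)$ the coefficient of $t^{m-1}$ in its value at $x$. Then $Q_\lambda$ is a quadratic form on the complex vector space $V_m$. We define
\[
c_m(W,r):=\codim_{W_m}\{\lambda\in W_m\mid\rank Q_\lambda\le r\}.
\]
Both of our theorems rest on the next inequality.

\begin{proposition}\label{prop_rank}
For all integers $m,r\ge0$ we have $c_m(W,r)+\frac r2\ge m\,\delta(W)$.
\end{proposition}

\begin{proof}
We argue by induction on $k+m$, the cases $k=0$ and $m=0$ being trivial. Let $\Sigma$ be an irreducible component of $\{\rank Q_\lambda\le r\}$ of codimension $c:=c_m(W,r)$. For $s\in\C^*$, the substitution $t\mapsto st$ preserves the rank of $Q_\lambda$. Since $\C^*$ is connected, it preserves $\Sigma$. Letting $s\to0$, we see that $\Sigma$ contains the constant term of each of its elements.

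Assume first that all these constant terms vanish. Then every $\lambda\in\Sigma$ can be written as $t\lambda'$ with $\lambda'\in W_{m-1}$, and $Q_\lambda$ is the pull-back of $Q_{\lambda'}$ under the truncation $V_m\to V_{m-1}$. Therefore
\[
c+\frac r2\ge k+c_{m-1}(W,r)+\frac r2\ge k+(m-1)\delta(W)\ge m\,\delta(W).
\]

Otherwise $\Sigma$ contains a constant $q\in W\setminus\{0\}$, say of rank $\rho$ and kernel $K$. The form $Q_q$ has rank $m\rho\le r$ and kernel $K_m$. The tangent cone of $\Sigma$ at $q$ has codimension $c$ in $W_m$. By Lemma~\ref{lem_cone}, the linear surjection $W_m\to(W|_K)_m$ maps it into the locus of rank at most $r-m\rho$. Hence $c\ge c_m(W|_K,r-m\rho)$. Since $q|_K=0$, we have $\dim W|_K<k$. The inductive assumption and~\eqref{eq_step} give
\[
c+\frac r2\ge c_m(W|_K,r-m\rho)+\frac{r-m\rho}2+\frac{m\rho}2\ge m\Big(\delta(W|_K)+\frac\rho2\Big)\ge m\,\delta(W).\qedhere
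\]
\end{proof}

\begin{proposition}\label{prop_lct}
Every system of quadrics satisfies $\lct(I_W)\ge\delta(W)$.
\end{proposition}

\begin{proof}
For $I=I_W$, the set appearing in~\eqref{eq_jets} is the common zero locus of the forms $Q_\lambda$, $\lambda\in W_m$. By Lemma~\ref{lem_gauss} and Proposition~\ref{prop_rank}, its codimension is at least $m\,\delta(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_quadrics}]
Write $\beta:=\beta(n,k)$. The assumptions $k\ge2$ and $n\ge4k-2$ imply $n>2k$ and $n(k+1)>4k^2$, that is, $\beta>k$.

{\em Step 1.} We claim that
\begin{equation}\label{eq_claim}
\delta_W(K)\ge\beta\qquad\text{whenever }K\le\ker q\text{ for some }q\in W\setminus\{0\}.
\end{equation}
Set $a:=\codim K$ and $\gamma:=\dim W|_K$, so that $0\le\gamma\le k-1$. Choose coordinates with $K=\{x_1=\dots=x_a=0\}$. Give weight $1$ to $x_1,\dots,x_a$ and weight $0$ to the other coordinates.

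The quadrics of $W$ vanishing on $K$ form a subspace of dimension $k-\gamma$, and all their monomials have weight at least $1$. This subspace contains $q$, whose monomials have weight $2$. Thus~\eqref{eq_HM} gives $k-\gamma+1\le2ka/n$, and
\[
\delta_W(K)=\gamma+\frac a2\ge\gamma+\frac n{4k}(k+1-\gamma).
\]
The right-hand side is affine in $\gamma$, and its values at $\gamma=k-1$ and $\gamma=0$ are the two numbers in~\eqref{eq_main}. This proves~\eqref{eq_claim}.

{\em Step 2.} By~\eqref{eq_claim} we have $\delta(W)=k$, so $\lct(I_W)\ge k$ by Proposition~\ref{prop_lct}. The affine cone $Z\subset V$ defined by $I_W$ therefore has codimension at least $k$. Hence it is a complete intersection.

{\em Step 3.} Consider the function $g(q,x):=q(x)$ on $W\times V$, and let $(q,x)$ be a zero of $g$ with $q\ne0$. The minimal exponent of $g$ is the same at all points $(q,sx)$ with $s\ne0$. By (M1), it follows that $\al_{(q,x)}(g)\ge\al_{(q,0)}(g)$.

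Let $\rho$ and $K$ be the rank and the kernel of $q$. Write the points of $V$ as $x'+x''$, with $x''\in K$ and $x'$ in a fixed complement, and the points of $W$ as $q+\mu$. Give weights $1,0,2$ to the coordinates of $x',x'',\mu$ respectively. All monomials of $g(q+\mu,x'+x'')$ have weight at least $2$, and the part of weight $2$ is $q(x')+\mu(x'')$. By (M1), (M2), (M4) and Proposition~\ref{prop_lct},
\[
\al_{(q,0)}(g)\ge\frac\rho2+\lct(I_{W|_K})\ge\frac\rho2+\delta(W|_K).
\]
By the equality in~\eqref{eq_step} and by~\eqref{eq_claim}, the right-hand side is at least $\beta$.

Now (M5) gives $\al(Z)\ge\beta>k$. Since $Z\setminus\{0\}$ is locally the product of $X$ with $\C^*$, we also have $\al(X)\ge\beta>k$. Hence $X$ has rational singularities. In particular it is normal and, being Gorenstein, it has canonical singularities. Finally, for $n\ge4k$ the first number in~\eqref{eq_main} does not exceed the second.
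\end{proof}

The following two examples show in which sense Theorem~\ref{thm_quadrics} is optimal.

\begin{example}\label{ex_sharp}
Let $n=ka$ with $a\ge4$. Divide the variables into $k$ blocks of size $a$, and let $q_i$ be the sum of the squares of the variables in the $i$-th block. The system spanned by $q_1,\dots,q_k$ is preserved by $\mathrm O_a\wr\mathfrak S_k$, which acts irreducibly. So it is semistable.

Take a point $x$ of the affine cone whose first block is zero and whose other blocks are non-zero. Near $x$, the functions $q_2,\dots,q_k$ and the variables of the first block are part of a coordinate system. Hence, at the point $((1,0,\dots,0),x)$, the function $z_1^{-1}\sum_iz_iq_i$ is a quadratic form of rank $a+2(k-1)$ in suitable local coordinates. By (M5) and Theorem~\ref{thm_quadrics},
\[
\al(X)=k-1+\frac n{2k}.
\]
\end{example}

\begin{example}\label{ex_frames}
Let $s\ge3$, and let $V$ be the space of $(2s-2)\times s$ matrices $P$. Let $W$ be spanned by the entries of the symmetric matrix $P^TP$. Then
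\[
k=\frac{s(s+1)}2,\qquad n=2s(s-1)=4k-4s>4k-4\sqrt{2k}.
\]
The group $\mathrm O_{2s-2}\times\GL_s$ preserves $W$ and acts irreducibly on $V$, so $W$ is semistable.

The zero locus of $W$ contains all matrices whose image is a maximal isotropic subspace of $\C^{2s-2}$. These subspaces have dimension $s-1$ and form a family of dimension $\binom{s-1}2$. Such matrices therefore form a set of codimension
\[
2s(s-1)-s(s-1)-\binom{s-1}2=k-1 .
\]
Hence the base scheme of $W$ does not have codimension $k$.
\end{example}

\section{The singularities of semistable cubics}

\subsection{Covers of trilinear forms}
It is convenient to restate~\eqref{eq_HM} for a single cubic.

\begin{definition}
A \emph{cover} of a cubic form $F$ is a system of linear coordinates, with non-negative rational weights, such that every monomial of $F$ has weight at least $1$. The \emph{cost} of the cover is the sum of the weights.
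\end{definition}

By~\eqref{eq_HM}, every cover of a semistable cubic in $n$ variables has cost at least $n/3$. Our aim is to construct a cheap cover when the minimal exponent is small.

We begin with trilinear forms. With the constant $2$ in place of $9/5$, the following lemma is due to Cohen and Moshkovitz~\cite{CM}, and Step~1 below is their argument. A constant smaller than $2$ is what takes the coefficient in Theorem~\ref{thm_cubics} above $1/6$.

\begin{lemma}\label{lem_slice}
Let $T$ be a trilinear form on $A\times B\times C$, and let $g$ be the codimension of $\{(a,b)\mid T(a,b,\cdot)=0\}$ in $A\times B$. Then $T$ vanishes on a product of subspaces $A'\times B'\times C'$ of total codimension at most $\frac95g$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the least total codimension of a product of subspaces on which $T$ vanishes. Write $M(a):=T(a,\cdot,\cdot)$.

{\em Step 1.} Let $\Sigma\subset A$ be a smooth irreducible locally closed set, of codimension $c$, on which $M$ has constant rank $r$. For $a\in\Sigma$, Lemma~\ref{lem_cone} shows that $T$ vanishes on the product of the tangent space $T_a\Sigma$ with the two kernels of $M(a)$. Hence
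\begin{equation}\label{eq_first}
\sigma\le c+2r .
\end{equation}
The same holds for subsets of $B$ or of $C$. Stratifying $A$ by rank, we can choose $\Sigma$ with $c+r=g$. We fix this choice.

{\em Step 2.} Let $a\in\Sigma$ and use the block form~\eqref{eq_blocks}, with $\rho=r$. Since $M_{22}$ vanishes on $T_a\Sigma$, the space $M_{22}(A)$ has dimension at most $c$. Given $a'\in T_a\Sigma$, take a curve $a+sa'+s^2a''+O(s^3)$ in $\Sigma$. The Schur complement vanishes along this curve, and its coefficient of $s^2$ gives
\[
M_{21}(a')M_{12}(a')=M_{22}(a'')\in M_{22}(A).
\]
So the condition $M_{21}(a')M_{12}(a')=0$ amounts to at most $c$ homogeneous equations on $T_a\Sigma$. Its solutions form a set of codimension at most $2c$ in $A$.

Each solution satisfies $\rank M_{12}(a')+\rank M_{21}(a')\le r$. The common left kernel and the common right kernel of $M(a)$ and $M(a')$ have codimensions $r+\rank M_{21}(a')$ and $r+\rank M_{12}(a')$. One of these numbers is at most $\frac32r$.

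Now let $a$ vary in $\Sigma$. After possibly exchanging $B$ and $C$, the pairs $(a,a')$ whose common kernel in $B$ has codimension at most $\frac32r$ form a closed set of codimension at most $3c$ in $A\times A$. It follows that
\[
Y:=\{(a,a',b)\mid T(a,b,\cdot)=T(a',b,\cdot)=0\}
\]
has codimension at most $3c+\frac32r$ in $A\times A\times B$.

Next, stratify $B$ by the rank of $T(\cdot,b,\cdot)$. The part of $Y$ lying over a stratum of codimension $c'$ and rank $r'$ has codimension $c'+2r'$, which is at least $\sigma$ by Step~1. Therefore
\begin{equation}\label{eq_second}
\sigma\le3c+\tfrac32r .
\end{equation}
Adding~\eqref{eq_first} and~\eqref{eq_second} with coefficients $\frac35$ and $\frac25$, we get $\sigma\le\frac95(c+r)$.
\end{proof}

\begin{proposition}\label{prop_trilinear}
A trilinear form $T$ on $A\times B\times C$ has a cover of cost at most $\frac95\,\al_0(T)$, each of whose coordinates is a linear form on one of the three factors.
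\end{proposition}

\begin{proof}
Extend $T$ to an $R_m$-trilinear form on $A_m\times B_m\times C_m$, and let $T_m$ be its coefficient of $t^{m-1}$. By (M4) and~\eqref{eq_jets}, we can choose $m$ so that $\{T_m(a,b,\cdot)=0\}$ has codimension $m\,\al_0(T)$. By Lemma~\ref{lem_slice}, $T_m$ vanishes on a product $A'\times B'\times C'$ of total codimension at most $\frac95m\,\al_0(T)$.

The triples of subspaces of these dimensions on whose product $T_m$ vanishes form a non-empty projective variety. The connected abelian group $\{(u_1,u_2,u_3)\in(R_m^\times)^3\mid u_1u_2u_3=1\}$ acts on it. By Borel's fixed point theorem, we may assume that $A',B',C'$ are stable under $R_m^\times$. They are then $R_m$-submodules, and so the whole $R_m$-valued form $T$ vanishes on their product.

For $0\le i<m$ define
\[
A^{(i)}:=\{a\in A\mid t^ia\in A'+t^{i+1}A_m\},
\]
and set $A^{(m)}:=A$. These subspaces increase with $i$, and their codimensions add up to $\codim A'$. Choose a basis of $A$ adapted to this filtration. If a basis vector first appears in $A^{(i)}$, give weight $i/m$ to the corresponding coordinate. These weights add up to $\frac1m\codim A'$. Do the same for $B$ and $C$.

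If $i+j+l<m$, the coefficient of $t^{i+j+l}$ in the identity $T(A',B',C')=0$ shows that $T$ vanishes on $A^{(i)}\times B^{(j)}\times C^{(l)}$. Hence every monomial of $T$ has weight at least $1$.
\end{proof}

\subsection{Covers of cubic forms}
We first use singular points to find a large subspace on which the cubic is simple.

\begin{lemma}\label{lem_flag}
Let $F$ be a cubic form on $V$. There are subspaces $K\le L\le V$ such that $F|_L$ is the pull-back of a form $G$ on $L/K$ with $\al_0(G)=\frac13\dim(L/K)$, and
\[
\al_0(F)\ge\tfrac12\codim L+\tfrac13\dim(L/K).
\]
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $F=0$, take $K=L=V$. Otherwise, dividing by the subspace $\{x\mid\partial_xF=0\}$, we may assume that the directional derivative $\partial_xF$ is non-zero for every $x\ne0$. If $\al_0(F)=\frac13\dim V$, take $K=0$ and $L=V$.

In the remaining case, (M3) provides a singular point $x\ne0$ with $\al_x(F)=\al_0(F)$. We have $F(x+y)=q(y)+F(y)$, where $q=\partial_xF$ is a quadratic form of rank $\rho\ge1$. Let $V'$ be its kernel. Give weight $2$ to the coordinates on $V'$ and weight $3$ to those on a complement. All monomials of $q+F$ have weight at least $6$, and the part of weight $6$ is $q+F|_{V'}$. By (M1) and (M2),
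\[
\al_0(F)\ge\frac\rho2+\al_0(F|_{V'}).
\]
Since $\codim V'=\rho$, it suffices to apply the inductive assumption to $F|_{V'}$.
\end{proof}

\begin{proposition}\label{prop_cubic}
Every cubic form $F$ has a cover of cost at most $\frac{39}{20}\,\al_0(F)$.
\end{proposition}

\begin{proof}
{\em Step 1.} Take $K,L,G$ as in Lemma~\ref{lem_flag}. Set $\alpha:=\al_0(F)$, $d:=\codim L$ and $e:=\dim(L/K)$, so that
\begin{equation}\label{eq_c1}
\frac d2+\frac e3\le\alpha .
\end{equation}
Choose coordinates $z=(z_1,\dots,z_d)$, $u=(u_1,\dots,u_e)$ and $y$ such that $L=\{z=0\}$ and $K=\{z=u=0\}$. Then
\begin{equation}\label{eq_shape}
F=G(u)+\sum_{i=1}^dz_iq_i(y)+H,
\end{equation}
where each monomial of $H$ is divisible by some $z_iz_j$ or some $z_iu_j$.

Let $W\le S^2K^*$ be spanned by the $q_i$, and put $\ell:=\lct(I_W)$. Give weights $3,1,0$ to $z,u,y$ respectively. The first two terms of~\eqref{eq_shape} have weight $3$, while the monomials of $H$ have larger weight. By (M1), (M2) and (M4),
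\begin{equation}\label{eq_c2}
\frac e3+\ell\le\alpha .
\end{equation}

{\em Step 2.} By Proposition~\ref{prop_lct} there is a subspace $K'\le K$ such that $\gamma:=\dim W|_{K'}$ and $a:=\codim_KK'$ satisfy
\begin{equation}\label{eq_c3}
\gamma+\frac a2\le\ell .
\end{equation}
Choose the coordinates $y=(y',y'')$ so that $K'=\{y'=0\}$ in $K$. After a linear change of the $z_i$, we may assume that $q_i$ vanishes on $K'$ for $i>\gamma$. For these indices write $q_i=b_i(y',y'')+p_i(y')$, with $b_i$ bilinear, and define the trilinear form
\[
T:=\sum_{i>\gamma}z_ib_i(y',y'').
\]
Apply (M1) with weight $1$ on $y'$ and weight $0$ elsewhere, and then (M4). Since $\lct$ is monotone under inclusion of ideals, we get
\[
\al_0(T)\le\al_0\Big(\sum_{i>\gamma}z_iq_i\Big)=\lct(q_{\gamma+1},\dots,q_d)\le\ell .
\]
By Proposition~\ref{prop_trilinear}, $T$ has a cover of cost at most $\frac95\ell$, with weights that we denote by $w(\cdot)$. Its coordinates are obtained by linear changes within each of the groups $(z_i)_{i>\gamma}$, $y'$ and $y''$. Such changes preserve the decompositions above, so we keep the same notation.

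{\em Step 3.} We assign the following weights:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
z_i\ (i\le\gamma)&z_i\ (i>\gamma)&u_j&y'_j&y''_j\\ \hline
1&\frac12+\frac14w(z_i)&\frac12&\frac14+\frac14w(y'_j)&\frac14w(y''_j)
\end{array}
\]
Let us check that this is a cover of $F$.
\begin{itemize}
\item The monomials of $G$ and $H$ contain two factors of weight at least $\frac12$.
\item The monomials of $z_iq_i$ with $i\le\gamma$ contain a factor of weight $1$.
\item The monomials of $z_ip_i(y')$ with $i>\gamma$ have weight at least $\frac12+\frac14+\frac14$.
\item The monomials of $T$ have weight at least $\frac12+\frac14+\frac14\cdot1$.
\end{itemize}
By~\eqref{eq_c3}, \eqref{eq_c1} and~\eqref{eq_c2}, the cost is at most
\[
\frac d2+\frac e2+\frac\gamma2+\frac a4+\frac9{20}\ell
\le\Big(\frac d2+\frac e3\Big)+\frac e6+\frac{19}{20}\ell
\le\alpha+\frac{19}{20}\Big(\frac e3+\ell\Big)
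\le\frac{39}{20}\,\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cubics}]
Let $F$ be an equation of $X$. Proposition~\ref{prop_cubic} and~\eqref{eq_HM} give $\frac n3\le\frac{39}{20}\al_0(F)$, and $\al(X)\ge\al_0(F)$ by (M3).
\end{proof}

\begin{example}\label{ex_cartan}
The $E_6$-invariant cubic on $\C^{27}$ has Bernstein--Sato polynomial $(s+1)(s+5)(s+9)$, see~\cite{Kimura}. Let $F$ be the sum of $j$ copies of it in disjoint sets of variables, so that $n=27j$. The group $E_6\wr\mathfrak S_j$ preserves $F$ and acts irreducibly, hence $F$ is semistable. By (M2) we have $\al_0(F)=5j<n/3$. Then (M3) gives $\al(X)=5n/27$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNV} F.~Boarotto, L.~Nalon and D.~Vittone, \emph{The Sard problem in step 2 and in filiform Carnot groups}, arXiv:2203.16360.

\bibitem{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c t\u a and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. 811 (2024).

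\bibitem{CM} A.~Cohen and G.~Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Anal. 2022, Paper No.~12.

\bibitem{FS} M.~Fedorchuk and D.~I. Smyth, \emph{Stability of genus five canonical curves}, in: A celebration of algebraic geometry, Clay Math. Proc. 18, Amer. Math. Soc., 2013.

\bibitem{HPZ} M.~Hattori, T.~S. Papazachariou and A.~Zanardini, \emph{Nets of quadric surfaces and plane cubics and their GIT stability}, arXiv:2603.17521.

\bibitem{HB} D.~R. Heath-Brown, \emph{Zeros of systems of $\mathfrak p$-adic quadratic forms}, Compos. Math. 146 (2010), 271--287.

\bibitem{Kempf} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{Kimura} T.~Kimura, \emph{The $b$-functions and holonomy diagrams of irreducible regular prehomogeneous vector spaces}, Nagoya Math. J. 85 (1982), 1--80.

\bibitem{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

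\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{M02} M.~Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002), 599--615.

\bibitem{M22} M.~Musta\c t\u a, \emph{Bernstein--Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{MP} M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020), e19.

\bibitem{Park} S.~G. Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem{Saito} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem{SS} C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. 13 (2017), 477--515.

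\end{thebibliography}

\end{document}
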